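\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\x}{{\bf x}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\ISE}{{\rm ISE}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\hn}{\underline h_n}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}

\title{Uniqueness, size and consistency of the Campbell formula bandwidth
for kernel estimators of the intensity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
Cronie and Van Lieshout select the bandwidth of a kernel intensity estimator by
equating the sum of the reciprocal estimates at the data points to the volume of
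the window. They proved that a solution exists and conjectured that the sum is
monotone for the Gaussian kernel. We disprove the conjecture in every dimension:
for $N$ points, the largest factor by which the sum can drop is of exact order
$(\log N)^d/(\log\log N)^{d/2}$. We then consider the superposition of $n$
independent copies of a point process with bounded pair correlation function.
If the intensity is bounded away from zero and H\"older continuous with exponent
above $1/2$, then for smooth kernels there is asymptotically exactly one small
solution. It equals $n^{-1/(d+1)}$ times an explicit constant to first order and
yields a consistent estimator. At exponent $1/2$, every solution may yield an
inconsistent estimator.

\section{Introduction}
\label{S:intro}

Maps of trees, disease cases or earthquake epicentres are usually explored by
first estimating the intensity function of the point process that produced them.
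The standard tool is kernel smoothing \cite{Digg85}, and its outcome depends
mostly on the bandwidth $h$.

Cronie and Van Lieshout \cite{CvL16,CvL18} proposed a way to choose $h$ that needs
no model. By the Campbell formula, the reciprocal intensities at the data points
add up, on average, to the volume $\ell(W)$ of the window. One therefore forms the
same sum $T(h)$ with the kernel estimator in place of the intensity and solves
$T(h)=\ell(W)$. The theoretical support for this rule is
\cite[Lemma~1]{CvL16}, which is Theorem~1 in \cite{CvL18}: for continuous kernels
and without edge correction, $T$ is continuous and runs from $0$ to $\infty$, so
that a solution exists. It is conjectured in \cite[Section~4.1]{CvL16} that $T$ is
monotone for the Gaussian kernel. Van Lieshout \cite{Lies24} extended the
existence result to adaptive bandwidths, remarked that the solution need not be
unique in that setting, and suggested taking the smallest. Asymptotically optimal
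deterministic bandwidths were derived in \cite{Lies20}. To our knowledge, neither
the conjecture nor the size or consistency of the selected bandwidth has been
settled.

Sums like $T$ also occur elsewhere. With an exponential kernel, $h^{-d}T(h)$ is a
multiple of Willerton's spread of a metric space \cite{Will12}. For independent
points with a smooth density, Delyon and Portier \cite{DelyPort16} showed that
sums weighted by reciprocal kernel estimates converge faster than $n^{-1/2}$,
owing to a cancellation that we shall also use. Bias terms of orders $h$ and
$1/(nh^d)$ in plug-in estimators of density functionals, and the use of the
Efron--Stein inequality for their variance, appear in \cite{Moon16}. These
statistical results concern a deterministic sequence of bandwidths. To locate the
solutions of $T(h)=\ell(W)$, one has to control all bandwidths at once, including
those for which the kernel estimator is not consistent.

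Our aim is to say how many solutions there are and where they lie. For fixed
patterns we disprove the conjecture and find the exact order of its failure. For
random patterns we obtain an expansion of $T$ that is uniform in $h$, using only
the first two moments of the point process. It shows that the smallest solution
results from a balance between the mass that the kernel loses across the boundary
of $W$ and the contribution of each point to its own estimate. This gives the
bandwidth to first order, its local uniqueness, and the sharp H\"older exponent
for consistency.

Section~\ref{S:prelim} fixes notation. Section~\ref{S:monotone} treats fixed
patterns and Section~\ref{S:infill} random ones. Section~\ref{S:numerics} compares
the asymptotic formulae with published simulations, and
Section~\ref{S:discussion} lists what remains open. Proofs are collected in the
appendices.

\section{Preliminaries}
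\label{S:prelim}

\subsection{Kernels}

Let $W\subset\R^d$, $d\geq1$, be non-empty, open and bounded. We write $\ell$ for
Lebesgue measure, $B(x,r)$ for the closed ball, and $g_h=h^{-d}g(\cdot/h)$ for a
function $g$ on $\R^d$. The kernel $\kappa$ is either the Gaussian density
$(2\pi)^{-d/2}\exp(-|x|^2/2)$ or a Beta kernel, that is, the probability density
proportional to $(1-|x|^2)^\gamma$ on $B(0,1)$, with $\gamma>0$. The global edge
correction factor is $w_h=\kappa_h*1_W$. With
$P(t)=\int_{\{u_1\leq t\}}\kappa(u)\,du$, set
\[
a_\kappa=\kappa(0)-\int\kappa^2,\qquad
b_\kappa=\int_0^\infty\left(\frac1{P(t)}-1\right)dt .
\]
Both constants are positive and finite.

\subsection{The selection criterion}

For a finite non-empty pattern $\x\subset W$, let
\[
T(h;\x)=\sum_{x\in\x}\frac{1}{\sum_{y\in\x}\kappa_h(x-y)} .
\]
As in the simulations of \cite{CvL16} and in \cite{Lies24}, no edge correction is
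used at the selection stage. A {\em root\/} is a solution of $T(h;\x)=\ell(W)$;
the roots are the minimisers of the criterion in \cite{CvL16}. The function $T$ is
continuous. Since $\kappa$ is radially non-increasing,
\begin{equation}
\label{e:basic}
h\mapsto h^{-d}T(h;\x)\ \mbox{ is non-increasing, and }\quad
1\leq \kappa(0)h^{-d}T(h;\x)\leq \#\x .
\end{equation}
Hence there is a smallest root, and no root exceeds $H=(\kappa(0)\ell(W))^{1/d}$.

\subsection{Superposition}
\label{S:setting}

For asymptotics we use the infill regime of \cite{Lies20}. Let
$\Phi_1,\Phi_2,\dots$ be independent and identically distributed point processes
on $W$. All asymptotic statements are made under the following assumptions.
\begin{itemize}
\item[(A1)] $W$ has a Lipschitz boundary, with surface measure $|\partial W|$. For
$d=1$, $|\partial W|$ is the number of end points.
\item[(A2)] The intensity function $\lambda$ of $\Phi_1$ is bounded and bounded
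away from zero on $W$, and $\Phi_1$ has a bounded second order product density.
\item[(A3)] If $d=1$ and $\kappa$ is a Beta kernel, then $\gamma\geq1$.
\end{itemize}
Condition (A1) holds for all convex windows. Condition (A2) allows clustering as
well as inhibition. It includes a Poisson process with intensity $n\lambda$ and a
sample of $n$ independent points.

Let $Y_n=\Phi_1\cup\dots\cup\Phi_n$ and $T_n(h)=T(h;Y_n)$, and let $\widehat h_n$
be the smallest root. The event $Y_n=\emptyset$ has vanishing probability; on it
we put $T_n=0$. Write
\[
\mu_n=\frac1n\sum_{x\in Y_n}\delta_x,\qquad
\widehat f_h=\kappa_h*\mu_n,\qquad f_h=\E\widehat f_h=\kappa_h*(\lambda1_W).
\]
Then $T_n(h)=\int d\mu_n/\widehat f_h$. Its population version, and the
discrepancy of that version, are
\[
T_\infty(h)=\int_W\frac{\lambda(x)}{f_h(x)}\,dx,\qquad D(h)=T_\infty(h)-\ell(W).
\]
The final estimator of $\lambda$ is $\widehat f_h/w_h$, with integrated squared
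error $\ISE(h)=\int_W(\widehat f_h/w_h-\lambda)^2$. `With high probability' means
with probability tending to one as $n\to\infty$.

\section{Monotonicity}
\label{S:monotone}

In this section $\kappa$ is Gaussian. Place $100$ points at the centre of the unit
square and one at each corner. With $q=\exp(-1/(4h^2))$,
\[
T(h)=\frac{\pi}{2\log(1/q)}
\left(\frac{100}{100+4q}+\frac{4}{1+100q+2q^2+q^4}\right).
\]
For $q=1/400$, where $h\approx0.204$, this exceeds $1.10$. For $q=1/20$, where
$h\approx0.289$, it is less than $0.88$. Both inequalities survive a small
displacement of the points. Thus there is a pattern of $104$ distinct points in
$W=(0,1)^2$ with at least three roots, and the conjecture is false.

To measure the failure, let $\rho_N$ be the supremum of $T(h;\x)/T(h';\x)$ over
all $0<h\leq h'$ and all patterns $\x\subset W$ of at most $N$ points. By scaling,
$\rho_N$ does not depend on $W$. Monotonicity would mean that $\rho_N=1$.

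\begin{theorem}
\label{T:drop}
For the Gaussian kernel and every $d\geq1$ there are constants $c_d,C_d>0$ such
that, for all $N\geq3$,
\[
c_d\frac{(\log N)^d}{(\log\log N)^{d/2}}\leq\rho_N\leq
C_d\frac{(\log N)^d}{(\log\log N)^{d/2}} .
\]
\end{theorem}

\section{Infill asymptotics}
\label{S:infill}

\subsection{The selected bandwidth}

Put $A=a_\kappa\int_W\lambda(x)^{-1}dx$. Our main result is the following.

\begin{theorem}
\label{T:main}
Suppose that $\lambda$ is H\"older continuous on $W$ with exponent
$\alpha\in(1/2,1]$, and set
\[
h_n^*=\left(\frac{A}{b_\kappa|\partial W|\,n}\right)^{1/(d+1)} .
\]
Then there is an $h_0>0$ for which the following hold.
\begin{itemize}
\item[(a)] $\widehat h_n/h_n^*\to1$ in probability, and the same is true of the
largest root in $(0,h_0]$.
\item[(b)] Let $\kappa$ be Gaussian or $\gamma\geq2$. With high probability there
is exactly one root in $(0,h_0]$. If $D>0$ on $(0,H]$, as is the case for constant
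$\lambda$, then with high probability there is exactly one root in $(0,\infty)$.
\item[(c)] $n(h_n^*)^d\,\ISE(\widehat h_n)\to\int\kappa^2\int_W\lambda$ in
probability.
\end{itemize}
\end{theorem}

Neither the interaction between the points nor the derivatives of $\lambda$ enter
$h_n^*$. The error in (c) is of exact order $n^{-1/(d+1)}$, however smooth
$\lambda$ is. The deterministic bandwidth $n^{-1/(2\alpha+d)}$ has an expected
error $O(h^{2\alpha}+1/(nh^d))=O(n^{-2\alpha/(2\alpha+d)})$, which is of smaller
order. So the selector is consistent but asymptotically undersmooths.

\subsection{A uniform expansion}

Theorem~\ref{T:main} rests on an expansion that requires no smoothness of
$\lambda$. Define $R_n$ by
\begin{equation}
\label{e:expansion}
T_n(h)-\ell(W)=D(h)-\frac{A}{nh^d}+R_n(h),
\end{equation}
and let $\omega=h+1/(nh^d)$ and $\hn=(n^{-1}\log^2n)^{1/d}$.

\begin{theorem}
\label{T:expansion}
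\mbox{}
\begin{itemize}
\item[(a)] For every $L>0$ there is a $\delta>0$ such that, with high probability,
$T_n(h)\leq\ell(W)-\delta$ for all $h$ with $nh^d\leq L$.
\item[(b)] For every $\epsilon>0$ there is an $L$ such that, with high
probability, $|R_n(h)|\leq\epsilon\omega$ for all $h\leq H$ with $nh^d\geq L$.
\item[(c)] If $\kappa$ is Gaussian or $\gamma\geq2$, then
$\sup_{\hn\leq h\leq H}|hR_n'(h)|/\omega\to0$ in probability.
\end{itemize}
\end{theorem}

The behaviour of the selector is therefore governed by that of $D$ near zero.

\begin{corollary}
\label{C:general}
With all limits of random variables in probability:
\begin{itemize}
\item[(a)] $n\widehat h_n^d\to\infty$. For any measurable choice of roots $h_n$,
$\ISE(h_n)\to0$ if and only if $h_n\to0$.
\item[(b)] If $D(h)>0$ for some arbitrarily small $h$, then $\widehat h_n\to0$.
\item[(c)] If $\limsup_{h\to0}D(h)/h<0$, then for some $h_0>0$, with high
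probability, there is no root in $(0,h_0]$. No choice of root then gives a
consistent estimator.
\item[(d)] If $D(h)/h\to\beta>0$ as $h\to0$, then for some $h_0>0$ the smallest
and the largest root in $(0,h_0]$, multiplied by $n^{1/(d+1)}$, tend to
$(A/\beta)^{1/(d+1)}$.
\end{itemize}
\end{corollary}

\subsection{Inconsistency and multiple roots}

The next theorem shows that the exponent $1/2$ in Theorem~\ref{T:main} is sharp,
and that uniqueness cannot in general be extended beyond $(0,h_0]$. It applies to
any process satisfying (A2) with the stated intensity, for instance a Poisson
process.

\begin{theorem}
\label{T:failure}
Let $\kappa$ be Gaussian, $W$ any window satisfying (A1), and $0<\tau\leq1/2$.
\begin{itemize}
\item[(a)] There is a $\lambda$, H\"older continuous with exponent $1/2$ and with
$|\lambda-1|\leq\tau$, such that $D(h)\leq-h$ for all small $h$. Hence no choice
of root gives a consistent estimator.
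\item[(b)] For every $k$ there is a trigonometric polynomial $\lambda$ with
$|\lambda-1|\leq\tau$ for which, with high probability, there are at least $k$
roots.
\item[(c)] Let $S$ be a non-empty open set with Lipschitz boundary and
$\overline S\subset W$. If $\lambda=\theta>0$ on $S$ and $\lambda=1$ on
$W\setminus S$, then $D(h)/h\to b_\kappa|\partial W|-J(\theta)|\partial S|$, where
\[
J(\theta)=\int_0^\infty\frac{(\theta-1)^2(1-P(t))(2P(t)-1)}
{\{\theta P(t)+1-P(t)\}\{P(t)+\theta(1-P(t))\}}\,dt .
\]
Moreover $J(\theta)\to\infty$ as $\theta\to\infty$.
\end{itemize}
\end{theorem}

By (c) and Corollary~\ref{C:general}, a jump in the intensity is harmless if
$J(\theta)|\partial S|<b_\kappa|\partial W|$ and destroys consistency if the
reverse strict inequality holds.

Several roots occur in familiar models too. Take the Gaussian kernel, $W=(0,1)^d$
and $\lambda(x)=\exp(\theta x_1)$. Then $T_\infty=t_\theta\,t_0^{d-1}$, where
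$t_\theta$ is the function $T_\infty$ for $d=1$. We have $t_0(h)\to1$ as $h\to0$.
As $\theta\to\infty$, the normalised intensity converges weakly to a point mass,
so $t_\theta(h)\to\sqrt{2\pi}\,h$. Hence for large $\theta$ there is an $h$ with
$D(h)<0$, whereas $D>0$ near zero by Lemma~\ref{L:holder} below. With high
probability there are then at least three roots, and only the smallest gives a
consistent estimator.

\section{Numerical evaluation}
\label{S:numerics}

For the planar Gaussian kernel, $a_\kappa=\int\kappa^2=1/(4\pi)$, and numerical
integration gives $b_\kappa\approx0.586$. Consider a Poisson process on the unit
square with intensity $\Lambda=n\lambda$. Theorem~\ref{T:main} gives
\[
h_n^*=\left(\frac{1}{16\pi b_\kappa}\int_W\frac{dx}{\Lambda(x)}\right)^{1/3}.
\]
It also predicts that the integrated squared error in estimating $\Lambda$,
divided by the expected number of points, is $1/(4\pi(h_n^*)^2)$.
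Table~\ref{Tab} compares this with all nine Poisson experiments of
\cite[Tables~1--3]{CvL16}. The comparison is only indicative, since the patterns
are small and the simulations use local rather than global edge correction. The
agreement is nevertheless close, and the growth like $n^{2/3}$ is visible.

\begin{table}[hbt]
\centering
\begin{tabular}{l|l|l}
$\Lambda$ & Predicted & Reported in \cite{CvL16}\\
\hline
constant $10$, $50$, $250$ & 3.5, 10.3, 30.1 & 3.4, 10.0, 30.7\\
$10+\theta x_1$, $\theta=1,80,480$ & 3.6, 8.3, 18.8 & 4.2, 8.9, 23.0\\
$10+2\cos(10x_1)$ & 3.4 & 4.0\\
$50+20\cos(10x_1)$ & 9.5 & 10.8\\
$250+100\cos(10x_1)$ & 27.9 & 29.6
\end{tabular}
\caption{Integrated squared error divided by the expected number of points.}
\label{Tab}
\end{table}

\section{Discussion}
\label{S:discussion}

Monotonicity fails for the Gaussian kernel, both for fixed patterns and, with high
probability, for Poisson processes with smooth intensity. What survives is a local
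statement: above the H\"older exponent $1/2$ there is a single small root, and it
is consistent. In practice one should therefore compute the smallest root, as
suggested in \cite{Lies24}. An arbitrary minimiser of $|T(h)-\ell(W)|$ over a grid
may lie near a different root. Even the smallest root can fail when the intensity
has sharp contrasts.

Some cases are not covered. We do not treat the box kernel, for which
$a_\kappa=0$, nor Beta kernels with $\gamma<1$ on the line, and we prove
uniqueness for Beta kernels only when $\gamma\geq2$. Corollary~\ref{C:general}
does not decide the borderline case in which $D\leq0$ near zero and
$\limsup D(h)/h=0$. Intensities that are not bounded away from zero, and a limit
law for $\widehat h_n/h_n^*-1$, are left for further work.

\section*{Appendix A: Proof of Theorem~\ref{T:drop}}

Here $c,C$ denote positive constants that depend only on $d$, and
$r_N=\log N/\sqrt{\log\log N}$. By \eqref{e:basic}, $1\leq\rho_N\leq N$, so we may
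assume that $N$ is large. By scaling and continuity we may use any points of
$\R^d$, with repetitions.

\medskip\noindent{\em Lower bound.}
Let $J=\lfloor d^{-1}\log_2N\rfloor-1$, and let $\x\subset\R$ have $2^j$ points at
$j$ for $j=0,\dots,J$. Then
\[
T(h;\x)=\sqrt{2\pi}\,h\sum_{j=0}^J
\Bigl(\sum_{k=0}^J2^{k-j}e^{-(k-j)^2/(2h^2)}\Bigr)^{-1}.
\]
For $h=1$ the inner sums are bounded, so $T(1;\x)\geq cJ$. Now let
$q=\lceil6\log J\rceil$ and $h'=\sqrt q$. In the $j$th inner sum keep only the
term $k=j+i$ with $i=\min(J-j,q)$. The reciprocal of this term is
$2^{-i}e^{i^2/(2q)}\leq(\sqrt e/2)^i$. Since $(\sqrt e/2)^q\leq1/J$, the outer sum
is bounded, and $T(h';\x)\leq C\sqrt{\log J}$. The Cartesian power $\x^d$ has at
most $N$ points, and $T(h;\x^d)=T(h;\x)^d$ because the Gaussian kernel factorises.
Hence $\rho_N\geq cr_N^d$.

\medskip\noindent{\em Upper bound.}
Scale so that $h\leq h'=1$. Put $g(x)=\sum_{y\in\x}e^{-|x-y|^2/2}$ and
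$\sigma=\sum_{x\in\x}\delta_x/g(x)$, so that $T(1;\x)=(2\pi)^{d/2}\sigma(\R^d)$.
Partition $\R^d$ into cubes of side $h$. The points in any one cube contribute at
most $Ch^d$ to $T(h;\x)$. Therefore $T(h;\x)\leq C\ell(E)$, where
$E=\bigcup_{x\in\x}B(x,\sqrt d)$. We claim that
\begin{equation}
\label{e:claim}
\sigma(B(x_0,Cr_N))\geq c\qquad\mbox{for every }x_0\in\x .
\end{equation}
Granting this, Fubini's theorem gives
$c\,\ell(E)\leq\int_E\sigma(B(z,Cr_N+\sqrt d))\,dz\leq Cr_N^d\,\sigma(\R^d)$,
which is the desired bound.

To prove \eqref{e:claim}, let $M(r)\in[1,N]$ be the number of points in
$B(x_0,r)$. For $x\in B(x_0,r)$,
\begin{equation}
\label{e:shell}
g(x)\leq\sum_{k\geq0}M(r+k+1)e^{-k^2/2}.
\end{equation}
Let $a=\frac13\sqrt{\log\log N}\geq1$, $q=\lceil4a\rceil$ and
$I=\lceil e^{7a^2}\rceil$. For an integer $r\geq0$, let $r^*$ maximise
$M(t)e^{-at}$ over the integers $t\geq r$. Then $M(r^*+k)\leq e^{ak}M(r^*)$ for
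all integers $k\geq0$, and $a(r^*-r)\leq\log M(r^*)-\log M(r)$. Define $t_1=0^*$
and $t_{i+1}=(t_i+q)^*$. By telescoping,
\[
t_I+q\leq Iq+a^{-1}\log N\leq Cr_N .
\]

Suppose first that $M(t_i+q)\leq2M(t_i)$ for some $i\leq I$. For $k\geq q$ we have
$a(k+1)-k^2/2\leq-3k^2/16$. So \eqref{e:shell} gives $g\leq CM(t_i)$ on
$B(x_0,t_i)$, and this ball has $\sigma$-measure at least $1/C$.

Otherwise each of the $I$ disjoint shells $\{t_i<|x-x_0|\leq t_i+q\}$ contains at
least $M(t_i)$ points. On such a shell, \eqref{e:shell} gives
\[
g\leq M(t_i)e^{a(q+1)}\sum_{k\geq0}e^{ak-k^2/2}\leq CM(t_i)e^{7a^2}.
\]
Together the shells have $\sigma$-measure at least $Ie^{-7a^2}/C\geq1/C$. This
proves \eqref{e:claim}. \hfill$\square$

\section*{Appendix B: Proof of Theorem~\ref{T:expansion}}

\subsection*{Notation}

From now on $c,C$ may depend on $\kappa$, $W$ and the law of $\Phi_1$, but not on
$n$, $h$ or $x$. We take $h\leq H$ and $n$ large, write $m=nh^d$ and $s=\log h$,
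and extend $\lambda$ by zero outside $W$. A superscript $\circ$ means that the
points of $\Phi_1$ are omitted while the factor $1/n$ is kept. We often drop the
subscript from $\widehat f_h$.

By (A1), for $x\in W$ the set $B(x,h/2)\cap W$ contains a ball of radius $ch$, and
\begin{equation}
\label{e:layer}
\int_We^{-\dist(x,\partial W)/(2h)}dx\leq Ch .
\end{equation}
In particular, $w_h$ and $f_h$ lie between two positive constants on $W$. By (A2)
and the Cauchy--Schwarz inequality,
\begin{equation}
\label{e:moment}
\E\Bigl(\sum_{y\in\Phi_1}g(y)\Bigr)^2\leq C\int_Wg^2 .
\end{equation}
For $h<h'$ we have $\kappa_{h'}\geq(h/h')^d\kappa_h$, whence
\begin{equation}
\label{e:L1}
\|\kappa_h-\kappa_{h'}\|_1\leq2d\log(h'/h).
\end{equation}
Thus $T_\infty$ is bounded and Lipschitz as a function of $s$.

Let $p=2$ for the Gaussian kernel and $p=\min(2,\lfloor\gamma\rfloor)$ for Beta
kernels. Define the $\R^{p+1}$-valued function $K$ by
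$K_h=(\partial_s^j\kappa_h)_{j=0}^p$, the last derivative being taken almost
everywhere. Then $K$ is even, $\int K=e_0=(1,0,\dots,0)$, and
$|K(u)|\leq\overline K(u):=Ce^{-|u|}$. Put $V=K_h*\mu_n$ and $v=K_h*\lambda$. By
\eqref{e:moment}, $V(x)$, $V^\circ(x)$ and $\overline K_h*\mu_n^\circ(x)$ have
bounded means and variances at most $C/m$.

For a function $F$ on $\R^{p+1}$ let $U_F=\int F(V)\,d\mu_n$. The $(p-1)$th
derivatives in $s$ of $T_n$ and $T_\infty$ are locally Lipschitz when $p\geq1$.
For $j\leq p$ and almost all $s$,
\[
\partial_s^jT_n=U_{F_j},\qquad\partial_s^jT_\infty=\int_W\lambda F_j(v),
\]
where $F_0(z)=1/z_0$, $F_1(z)=-z_1/z_0^2$ and $F_2(z)=2z_1^2/z_0^3-z_2/z_0^2$.

We shall use Ehrling's inequality. For $p\geq1$ and $\eta>0$ there is a $C_\eta$
such that, for every interval $I$ of length one and every $g$ in the Sobolev space
$H^p(I)$,
\begin{equation}
\label{e:ehrling}
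\max_{j<p}\sup_I|g^{(j)}|\leq\eta\|g^{(p)}\|_{L^2(I)}+C_\eta\|g\|_{L^2(I)} .
\end{equation}

\subsection*{Truncation, variance and mean}

\begin{lemma}
\label{L:good}
There are $c_0,C_0>0$ and events $E_n$ with $\PP(E_n)\to1$ on which
$\widehat f_h\geq c_0$ and $|V|\leq C_0$ on $W$ for all $h\in[\hn,H]$. Moreover
$\PP(\widehat f_h^\circ(x)<c_0)\leq e^{-cm}$ for $x\in W$ and $h\leq\hn$.
\end{lemma}

\begin{proof}
Partition $\R^d$ into cubes $Q$ of side $\epsilon_0\hn$ and volume $q$, where
$\epsilon_0$ is a small constant. Let $N_i$ be the number of points of $\Phi_i$ in
$Q$. Then $\PP(N_i\geq1)\leq Cq$. If $Q\subseteq W$, then
\begin{equation}
\label{e:hit}
\PP(N_i\geq1)\geq\E N_i-\tfrac12\E N_i(N_i-1)\geq cq .
\end{equation}
By Chernoff's bound, except with probability $2e^{-cnq}$, the number of $i\leq n$
with $N_i\geq1$ is at most $Cnq$, and at least $cnq$ if $Q\subseteq W$. Next,
$(N_i-1)^+$ and its square are at most $N_i(N_i-1)$. So $\sum_i(N_i-1)^+$ has mean
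and variance at most $Cnq^2$, and by Chebyshev's inequality it exceeds $nq$ with
probability at most $C/n$.

Only $O(1/q)$ cubes meet $W$, and $nq=\epsilon_0^d\log^2n$. Hence with high
probability $\mu_n(Q)\leq Cq$ for all $Q$ and $\mu_n(Q)\geq cq$ for all
$Q\subseteq W$. For $h\geq\hn$, the function $\overline K_h(x-\cdot)$ varies by a
bounded factor on each cube, which gives $|V|\leq C_0$. If $\epsilon_0$ is small
enough, the cubes inside $B(x,h/2)\cap W$ have total volume at least $ch^d$, which
gives $\widehat f_h\geq c_0$.

Finally, for $h\leq\hn$, the argument for \eqref{e:hit} shows that each $\Phi_i$
hits $B(x,h/2)$ with probability at least $ch^d$. Each $i\geq2$ for which it does
adds at least $c/m$ to $\widehat f_h^\circ(x)$. Apply Chernoff's bound and
decrease $c_0$ if necessary.
\end{proof}

Adjust the constants so that also $f_h\geq2c_0$, $\lambda\geq2c_0$ and
$|v|\leq C_0$ on $W$. Choose a smooth bounded function $\phi$ on $\R$, with
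bounded derivatives, such that $\phi(t)=1/t$ for $t\geq c_0$. Put
$U_0=\int\phi(\widehat f)\,d\mu_n$. If $p\geq1$, put $U_p=U_F$ for a smooth,
compactly supported $F$ that equals $F_p$ on $\{z_0\geq c_0,|z|\leq C_0\}$. On
$E_n$ we have $T_n=U_0$ and $\partial_s^pT_n=U_p$ for almost all $h\in[\hn,H]$,
the first identity holding for all such $h$.

Since $\widehat f\geq\kappa(0)/m$ at the data points, we also have
\begin{equation}
\label{e:exact}
T_n=U_F\quad\mbox{for }F(z)=1/\max(z_0,\kappa(0)/m).
\end{equation}
At a point $x\in\Phi_1$, the values $1/\widehat f(x)$ and $\phi(\widehat f(x))$
differ only if $\widehat f^\circ(x)<c_0$, and for $m\geq1$ by at most $Cm$. So
Lemma~\ref{L:good} yields
\begin{equation}
\label{e:trunc}
\E|T_n-U_0|\leq Cme^{-cm},\qquad1\leq m\leq\log^2n .
\end{equation}

\begin{lemma}
\label{L:var}
If $F$ is bounded and Lipschitz, then
\[
\Var\,U_F\leq C(1+1/m)(\|F\|_\infty+\Lip\,F)^2/n .
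\]
If $h\to0$ and $m\to\infty$, then $n\Var\,U_0\to0$.
\end{lemma}

\begin{proof}
The Efron--Stein inequality \cite[Theorem~3.1]{BLM13} bounds the variance of a
function of independent variables by $\sum_i\E(U-U^{(i)})^2$, for any square
integrable $U^{(i)}$ that do not depend on the $i$th variable. By symmetry,
$\Var\,U_F\leq n\E(U_F-U_F^\circ)^2$, where
$U_F^\circ=\int F(V^\circ)\,d\mu_n^\circ$. Now
\[
n|U_F-U_F^\circ|\leq\sum_{y\in\Phi_1}
\bigl\{\|F\|_\infty+\Lip\,F\cdot\overline K_h*\mu_n^\circ(y)\bigr\}.
\]
The first claim follows from \eqref{e:moment}, applied conditionally on
$\mu_n^\circ$.

For the second claim, write $n(U_0-U_0^\circ)=\sum_{y\in\Phi_1}\Xi(y)$ with
\[
\Xi(y)=\phi(\widehat f(y))+\int\Gamma(x)\kappa_h(x-y)\,\mu_n^\circ(dx),\qquad
\Gamma=\int_0^1\phi'\bigl(\widehat f^\circ+t(\widehat f-\widehat f^\circ)\bigr)dt .
\]
We have
$\sum_y|\Xi(y)|\leq C\,\#\Phi_1+C\sum_y|\widehat f^\circ(y)-\E\widehat f^\circ(y)|$.
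The first term is a fixed square integrable variable, and the second tends to zero
in $L^2$ by \eqref{e:moment}. It is therefore enough to show that, given $\Phi_1$,
each $\Xi(y)$ tends to zero in probability.

Almost surely every $y\in\Phi_1$ is a Lebesgue point of $\lambda$. Then
$\widehat f^\circ(y)\to\lambda(y)$ in probability. Also
$0\leq\widehat f-\widehat f^\circ\leq\kappa(0)\#\Phi_1/m\to0$. For $x\in\Phi_2$,
split $\widehat f^\circ(x)$ into the contributions of $x$ itself, of the other
points of $\Phi_2$, and of $\Phi_3,\dots,\Phi_n$. By (A2) this gives
\begin{align*}
\E\int|\widehat f^\circ(x)-\lambda(y)|\,\kappa_h(x-y)\,\mu_n^\circ(dx)
&\leq C\int\kappa_h(x-y)|f_h(x)-\lambda(y)|\,dx+C(m^{-1/2}+n^{-1})\\
&\leq C\int(\kappa*\kappa)_h(z-y)|\lambda(z)-\lambda(y)|\,dz+o(1),
\end{align*}
which tends to zero. As $\phi'$ is Lipschitz, we conclude that
$\Xi(y)\to\phi(\lambda(y))+\lambda(y)\phi'(\lambda(y))=0$ in probability.
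\end{proof}

\begin{lemma}
\label{L:mean}
For every $\epsilon>0$ there is an $L$ such that, for large $n$ and all $h\leq H$
with $m\geq L$,
\[
|\E U_0-T_\infty+A/m|\leq\epsilon\omega .
\]
If $p\geq1$, then $|\E U_p-\partial_s^pT_\infty|\leq C/m$ for $m\geq1$.
\end{lemma}

\begin{proof}
By symmetry, $\E U_F=\E\sum_{x\in\Phi_1}F(V(x))$. For $x\in\Phi_1$,
\[
V(x)=V^\circ(x)+\frac{K(0)}m+\frac1n\sum_{y\in\Phi_1\setminus\{x\}}K_h(x-y).
\]
By (A2) and the independence of $\Phi_1$ and $V^\circ$, it follows that
\begin{equation}
\label{e:mean}
\E U_F=\int_W\lambda(x)\,\E F\bigl(V^\circ(x)+K(0)/m\bigr)\,dx+O(\Lip\,F/n).
\end{equation}
For $m\geq1$, the vector $V^\circ(x)+K(0)/m-v(x)$ has mean and second moment
$O(1/m)$. Taylor's formula now gives the claim on $U_p$.

For $U_0$, put $\zeta=\widehat f^\circ(x)+\kappa(0)/m-f_h(x)$. By (A2), for
$m\geq1$,
\[
\E\zeta=\frac{\kappa(0)}m+O(n^{-1}),\qquad
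\E\zeta^2=\frac{(\kappa^2)_h*\lambda(x)}m+O(m^{-2}+n^{-1}).
\]
The remainder in the second order Taylor expansion of $\phi(f_h(x)+\zeta)$ is at
most $C\chi(\zeta)$, where $\chi(t)=\min(t^2,|t|^3)$. To bound its mean, write
$\zeta-\E\zeta=m^{-1}\sum_{i\geq2}(X_i-\E X_i)$ with
$X_i=\sum_{y\in\Phi_i}\kappa((x-y)/h)$. Split this centred sum into
$\xi'+\xi''$ according to
\[
X_i=X_i1\{X_i\leq2\kappa(0)\}+X_i1\{X_i>2\kappa(0)\}.
\]
The first parts are bounded and have mean $O(h^d)$, so $\E\xi'^4\leq Cm^{-2}$.
Furthermore $X_i^2\leq\kappa(0)X_i+\Sigma_i$, where
$\Sigma_i=\sum_{y\neq z\in\Phi_i}\kappa((x-y)/h)\kappa((x-z)/h)$. Hence
$X_i^2\leq2\Sigma_i$ when $X_i>2\kappa(0)$. As $\E\Sigma_i\leq Ch^{2d}$, we get
$\E\xi''^2\leq C/n$. Since $\chi(t+t')\leq8\chi(t)+8\chi(t')$, it follows that
$\E\chi(\zeta)\leq C(m^{-3/2}+n^{-1})$. Thus
\[
\E U_0=T_\infty-\frac{A(h)}m+O(m^{-3/2}+n^{-1}),\qquad
A(h)=\int_W\lambda\left(\frac{\kappa(0)}{f_h^2}
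-\frac{(\kappa^2)_h*\lambda}{f_h^3}\right).
\]
The function $A(h)$ is bounded. By Lebesgue's differentiation theorem and bounded
convergence, it tends to $A$ as $h\to0$. Since $1/n=h^d/m$, the required bound
holds for $m\geq L$ and $h\leq h_\epsilon$, if $L$ is large and $h_\epsilon$ is
small. For $h\geq h_\epsilon$ all error terms are $O(1/n)$, and so are at most
$\epsilon h$ for large $n$.
\end{proof}

\subsection*{Proof of part (a)}

Fix $m=t>0$, so that $h\to0$. By \eqref{e:exact} and Lemma~\ref{L:var},
$\Var\,T_n\to0$. By \eqref{e:mean} and the identity
$1/z=\int_0^\infty e^{-uz}du$,
\[
\E T_n=\int_Wt\lambda(x)\int_0^\infty e^{-u\kappa(0)}\,
\E e^{-ut\widehat f^\circ(x)}\,du\,dx+o(1).
\]
Let $g(y)=1-e^{-u\kappa((x-y)/h)}$ and $\psi(u)=\int(1-e^{-u\kappa(z)})\,dz$. The
Bonferroni inequalities and (A2) give, at Lebesgue points $x$,
\[
\E\prod_{y\in\Phi_1}(1-g(y))=1-\int g\lambda+O(h^{2d})
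=1-\frac{t\lambda(x)\psi(u)+o(1)}n .
\]
The $(n-1)$th power of the left-hand side is $\E e^{-ut\widehat f^\circ(x)}$. By
dominated convergence, $T_n$ tends in probability to $\int_WG(t\lambda(x))\,dx$,
where
\[
G(\theta)=\theta\int_0^\infty e^{-u\kappa(0)-\theta\psi(u)}\,du .
\]
For $u>0$ we have $\psi'(u)=\int\kappa e^{-u\kappa}>e^{-u\kappa(0)}$. Hence
$G(\theta)<\int_0^\infty\theta\psi'e^{-\theta\psi}du\leq1$. Also $G$ is continuous
and $G(\theta)\leq\theta/\kappa(0)$. So the supremum of $\int_WG(t\lambda)$ over
$0<t\leq L$ equals $\ell(W)-2\delta$ for some $\delta>0$.

By \eqref{e:basic}, $T_n\leq m\mu_n(W)/\kappa(0)$. With the law of large numbers,
this settles all $m\leq t_0$ if $t_0$ is small. On $[t_0,L]$, apply the
convergence just proved on a sufficiently fine finite grid, and use that $T_n/m$
is non-increasing. \hfill$\square$

\subsection*{Proof of parts (b) and (c)}

The weight $\omega$ changes by a factor of at most $e^d$ on any $s$-interval of
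length one. The substitution $h=tn^{-1/(d+1)}$ shows that
$\int_\R\omega^{-k}ds=C_kn^{k/(d+1)}$ for $k>0$. Let
$\overline h_n=n^{-1/(2d+2)}$. By Lemma~\ref{L:var}, $n\Var\,U_0$ is bounded on
$[\hn,H]$, and its supremum $\sigma_n$ over $[\hn,\overline h_n]$ tends to zero.
Write $\nu_n(h)=\sigma_n/n$ for $h\leq\overline h_n$ and $\nu_n(h)=C/n$ otherwise,
so that $\Var\,U_0\leq\nu_n$. Then
\begin{equation}
\label{e:sum}
\int_{\log\hn}^{\log H}\frac{\nu_n}{\omega^k}\,ds\leq
\frac Cn\left(\sigma_nn^{k/(d+1)}+n^{k/(2d+2)}\right)\to0,\qquad0<k\leq d+1 .
\end{equation}

\medskip\noindent{\em Step 1: grids.}
Fix a small $\epsilon$. Divide a given range of $s$, on which $m\geq1$, by a grid
with local spacing comparable to $\epsilon\omega$. For $s$ between neighbouring
grid points $s'<s''$, \eqref{e:basic} gives
\[
e^{-d(s''-s)}T_n(e^{s''})\leq T_n(e^s)\leq e^{d(s-s')}T_n(e^{s'}).
\]
The function $T_\infty-A/m$ is bounded and Lipschitz in $s$ for $m\geq1$.
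Therefore, if $|R_n|\leq3\epsilon\omega$ at the grid points, then
$|R_n|\leq C\epsilon\omega$ on the whole range, with $C$ independent of
$\epsilon$.

\medskip\noindent{\em Step 2: the range $L\leq m\leq\log^2n$.}
For large $L$, Lemma~\ref{L:mean} and \eqref{e:trunc} give
$|\E R_n|\leq2\epsilon\omega$. By \eqref{e:exact} and Lemma~\ref{L:var},
$\Var\,T_n\leq Cm^4/n\leq Cn^{-1}\log^8n$. Here $\omega\geq\log^{-2}n$, and the
grid has $O(\log^3n)$ points. By Chebyshev's inequality, with high probability
$|T_n-\E T_n|\leq\epsilon\omega$ at all of them. Step 1 proves (b) on this range.

\medskip\noindent{\em Step 3: the range $[\hn,H]$ for $d\geq2$.}
By Chebyshev's inequality, the probability that $|U_0-\E U_0|>\epsilon\omega$ at
some grid point is at most $C\epsilon^{-3}\int\nu_n\omega^{-3}ds+o(1)$. This tends
to zero by \eqref{e:sum} with $k=3$. Since $T_n=U_0$ on $E_n$,
Lemma~\ref{L:mean} and Step 1 complete the proof of (b) for $d\geq2$.

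\medskip\noindent{\em Step 4: the range $[\hn,H]$ for $p\geq1$.}
For $j=0,p$ let
\[
S_j=\int_{\log\hn}^{\log H}(U_j-\E U_j)^2\omega^{-2}\,ds .
\]
By \eqref{e:sum} with $k=2$, $\E S_0\to0$. By Lemma~\ref{L:var},
$\E S_p\leq Cn^{2/(d+1)-1}\leq C$. Let $I\subseteq[\log\hn,\log H]$ have length
one, and put $\omega_I=\min_I\omega$. On $E_n$, Lemma~\ref{L:mean} gives,
uniformly in $I$,
\[
\|R_n\|_{L^2(I)}\leq C\omega_I\bigl(S_0^{1/2}+o(1)\bigr),\qquad
\|\partial_s^pR_n\|_{L^2(I)}\leq C\omega_I\bigl(S_p^{1/2}+1\bigr).
\]
By \eqref{e:ehrling}, on $E_n$,
\[
\max_{j<p}\ \sup_{\hn\leq h\leq H}\frac{|\partial_s^jR_n|}\omega\leq
C\eta\bigl(S_p^{1/2}+1\bigr)+CC_\eta\bigl(S_0^{1/2}+o(1)\bigr).
\]
Letting $n\to\infty$ and then $\eta\to0$ shows that the left-hand side tends to
zero in probability. For $p=2$ this is (c). For $d=1$, where $p\geq1$ by (A3), it
completes the proof of (b). \hfill$\square$

\section*{Appendix C: The function $D$ and the proof of Theorem~\ref{T:failure}}

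\begin{lemma}
\label{L:boundary}
Let $S$ be an open set with compact Lipschitz boundary, and let $\varphi$ be
Lipschitz on $[0,1]$ with $\varphi(1)=0$. Then, as $h\to0$,
\[
\frac1h\int_S\varphi(\kappa_h*1_S(x))\,dx\to|\partial S|\int_0^\infty\varphi(P(t))\,dt .
\]
\end{lemma}

\begin{proof}
The integrand is $O(e^{-\dist(x,\partial S)/(2h)})$, so only a fixed neighbourhood
of $\partial S$ matters. By a partition of unity we may insert a continuous
cut-off $\chi$, supported in a chart in which $S=\{x_d>g(x')\}$ with $g$
Lipschitz. Substitute $x=(x',g(x')+ht)$. By Rademacher's theorem and the isotropy
of $\kappa$, for almost every $x'$,
\[
\kappa_h*1_S(x)\to P\left(t\big/\sqrt{1+|\nabla g(x')|^2}\right).
\]
The integrand is dominated by $Ce^{-ct}$. So the chart contributes, in the limit,
\[
\int\chi(x',g(x'))\sqrt{1+|\nabla g(x')|^2}\,dx'\int_0^\infty\varphi(P(t))\,dt .
\]
Summing over the charts proves the lemma.
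\end{proof}

Since $w_h$ is bounded away from zero on $W$, the lemma gives
\begin{equation}
\label{e:edge}
\int_W(1/w_h-1)=b_\kappa|\partial W|h+o(h).
\end{equation}
The left-hand side is positive for every $h$, because $w_h\leq1$ and
$\int_Ww_h<\ell(W)$.

\begin{lemma}
\label{L:holder}
Let $\lambda$ be H\"older continuous on $W$ with exponent $\alpha\in(1/2,1]$, and
put $\beta=b_\kappa|\partial W|$. Then $D(h)=\beta h+o(h)$. If $p=2$, then also
$\partial_sD=\beta h+o(h)$.
\end{lemma}

\begin{proof}
On $W$ write $v/\lambda=k+r$, where $k=K_h*1_W$ and
\[
r(x)=\int_WK_h(x-y)\left(\frac{\lambda(y)}{\lambda(x)}-1\right)dy=O(h^\alpha).
\]
By \eqref{e:layer}, $\int_W|k-e_0|\leq Ch$. Since $K$ is even, symmetrisation
gives
\[
\int_Wr=\int_W\int_WK_h(x-y)
\frac{(\lambda(x)-\lambda(y))^2}{2\lambda(x)\lambda(y)}\,dx\,dy=O(h^{2\alpha}).
\]
The $F_j$ are homogeneous of degree $-1$, so
$\partial_s^jT_\infty=\int_WF_j(k+r)$. The vectors $e_0$, $k$ and $k+r$ stay in a
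compact convex subset of $\{z_0>0\}$. Hence
\[
F_j(k+r)=F_j(k)+\nabla F_j(e_0)\cdot r+O(|r|^2+|r||k-e_0|),
\]
and $\partial_s^jT_\infty=\int_WF_j(k)+O(h^{2\alpha})$. For $j=0$, the first claim
follows from \eqref{e:edge}. For $j=2$ we get $\partial_s^2D=O(h)$, because
$F_2(e_0)=0$. Applying \eqref{e:ehrling} to $D(e^s)-\beta e^s$ gives the second
claim.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:failure}(a) and (b)}

For $M\geq1$, $j_0\geq1$ and a set of integers
${\cal J}\subseteq[j_0,\infty)$, define on $\R^d$
\[
u(x)=M\sum_{j\in\cal J}2^{-j/2}\cos(2^jx_1),\qquad
\bar u(x)=\kappa_h*u(x)=M\sum_{j\in\cal J}2^{-j/2}\theta_j\cos(2^jx_1),
\]
where $\theta_j=\exp(-4^jh^2/2)$. Both functions are bounded by
$\tau_0=4M2^{-j_0/2}$, and both are H\"older continuous with exponent $1/2$ and
constant $CM$. We require $\tau_0\leq\tau$ and set $\lambda=1+u$ on $W$. In this
proof, $c$ and $C$ depend only on $W$.

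Since $0\leq1+\bar u-f_h\leq\frac32(1-w_h)$, replacing $f_h$ by $1+\bar u$ changes
$T_\infty$ by at most $Ch$. With $\psi=1+\bar u^2/(1+\bar u)$ we have
$1/(1+\bar u)=\psi-\bar u$. Therefore
\begin{equation}
\label{e:split}
D(h)\leq Ch+\int_W(u-\bar u)\psi-\int_W(u-\bar u)\bar u .
\end{equation}
The function $\psi$ is bounded by $2$ and has H\"older constant at most
$C\tau_0M$. So the first integral equals
\begin{multline*}
\frac12\int_W\int_W\kappa_h(x-y)(u(x)-u(y))(\psi(x)-\psi(y))\,dy\,dx\\
+\int_W\int_{W^c}\kappa_h(x-y)(u(x)-u(y))\psi(x)\,dy\,dx
\ \leq\ C\tau_0M^2h+CMh^{3/2},
\end{multline*}
where \eqref{e:layer} is used for the last term.

By the divergence theorem, $|\int_W\cos(\xi x_1)\,dx|\leq|\partial W|/|\xi|$.
Hence
\[
\int_W\cos(2^jx_1)\cos(2^kx_1)\,dx=\tfrac12\ell(W)1\{j=k\}+O(2^{-k}).
\]
As $\sum_k2^{-3k/2}(1-\theta_k)\leq\sum_k2^{-3k/2}\min(1,4^kh^2)\leq Ch^{3/2}$,
the second integral in \eqref{e:split} equals
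\[
\tfrac12\ell(W)M^2\sum_{j\in\cal J}2^{-j}\theta_j(1-\theta_j)+O(M^2h^{3/2}).
\]
All terms of the sum are non-negative, and a term with $1\leq2^jh\leq2$ is at
least $ch$. If there is such a term, then $h\leq2^{1-j_0}$ and
\[
D(h)\leq\bigl(C-cM^2+C\tau_0M^2+CM^22^{-j_0/2}\bigr)h .
\]
Choose first $M$ and then $j_0$ large, with $2^{1-j_0}\leq H$. Then, whatever
$\cal J$ is,
\begin{equation}
\label{e:negative}
D(h)\leq-h\quad\mbox{whenever }1\leq2^jh\leq2\mbox{ for some }j\in\cal J .
\end{equation}
Taking ${\cal J}=\{j_0,j_0+1,\dots\}$ and using Corollary~\ref{C:general}(c)
proves (a).

For (b), suppose that $\cal J$ is finite and that $D$ has alternating strict signs
at finitely many bandwidths, being negative at the smallest. By \eqref{e:negative}
we may start with ${\cal J}=\{j_0\}$ and $h=2^{-j_0}$. By Lemma~\ref{L:holder},
$D(h')>0$ for some $h'$ below all these bandwidths. For fixed $h$, $D(h)$ is
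continuous in $\lambda$ for the supremum norm. So we can add to $\cal J$ an index
$j$ with $2^{-j}<h'$, so large that none of the signs changes. By
\eqref{e:negative}, the new $D$ is negative at $2^{-j}$, and two sign changes have
been added. Repeat until there are at least $k$. By
Theorem~\ref{T:expansion}(b), with high probability $T_n-\ell(W)$ has the same
signs as $D$ at the chosen bandwidths. The intermediate value theorem gives $k$
roots. \hfill$\square$

\subsection*{Proof of Theorem~\ref{T:failure}(c)}

Here $f_h=w_h+(\theta-1)\kappa_h*1_S$, and $S$ is at a positive distance from
$\partial W$. Hence, up to an error $O(e^{-c/h})$,
\[
D(h)=\int_W\left(\frac1{w_h}-1\right)+\int_S\varphi_1(\kappa_h*1_S)
+\int_{S^c}\varphi_2(\kappa_h*1_{S^c}),
\]
where $\varphi_1(t)=\theta/(\theta t+1-t)-1$ and
$\varphi_2(t)=1/(t+\theta(1-t))-1$. A direct calculation shows that
$-(\varphi_1+\varphi_2)(P(t))$ is the integrand of $J(\theta)$. The limit now
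follows from Lemma~\ref{L:boundary} and \eqref{e:edge}. The integrand of $J$ is
non-negative and tends to $2-1/P(t)$ as $\theta\to\infty$. So $J(\theta)\to\infty$
by Fatou's lemma. \hfill$\square$

\section*{Appendix D: Proofs of Corollary~\ref{C:general} and Theorem~\ref{T:main}}

Let $\|\cdot\|$ be the norm of $L^2(W)$, and put $Z_h=(\widehat f_h-f_h)/w_h$ and
$B(h)=\|f_h/w_h-\lambda\|$. Then
\[
|\ISE(h)^{1/2}-B(h)|\leq\|Z_h\|,\qquad|\ISE(h)^{1/2}-\|Z_h\||\leq B(h).
\]
By \eqref{e:moment}, $\E\|Z_h\|^2\leq C/m$.

Let $\eta=\min(\gamma,1)$, with $\eta=1$ for the Gaussian kernel, and let
$\delta=|\log(h/h')|\leq1$. Then
$\|\kappa_h-\kappa_{h'}\|_\infty\leq Ch^{-d}\delta^\eta$. Together with
\eqref{e:L1} and \eqref{e:moment}, this gives
$\E\|Z_h-Z_{h'}\|^2\leq C\delta^{1+\eta}/m$. Now consider an $s$-interval $I$ of
length $\delta\leq1$, and let $h$ and $m$ refer to its left end point. Since $Z$
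is continuous in $s$, chaining along the dyadic subdivisions of $I$ yields
\begin{equation}
\label{e:chain}
\E\sup_{\log h'\in I}\|Z_{h'}-Z_h\|\leq
\sum_{k\geq0}\left(2^k\,\frac{C(2^{-k}\delta)^{1+\eta}}m\right)^{1/2}
\leq C\sqrt{\delta/m}.
\end{equation}

\subsection*{Proof of Corollary~\ref{C:general}}

(a) The first claim follows from Theorem~\ref{T:expansion}(a). Summing
\eqref{e:chain} over consecutive intervals of length one gives
$\E\sup\{\|Z_h\|:h\leq H,\ m\geq L\}\leq CL^{-1/2}$. So $\|Z_{h_n}\|\to0$ for any
choice of roots, and $\ISE(h_n)\to0$ if and only if $B(h_n)\to0$. The function $B$
is continuous and $B(h)\to0$ as $h\to0$, which proves sufficiency.

Conversely, $B(h)=0$ implies $D(h)=\int_W(1/w_h-1)>0$. So, for any $h_0>0$, the
continuous function $B+|D|$ has a positive minimum on $[h_0,H]$. By
Theorem~\ref{T:expansion}(b), $T_n\to T_\infty$ uniformly on $[h_0,H]$ in
probability. Hence $D(h_n)1\{h_n\geq h_0\}\to0$. If $B(h_n)\to0$, it follows that
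$\PP(h_n\geq h_0)\to0$.

(b) If $h\leq H$ and $D(h)>0$, then $T_n(h)>\ell(W)$ with high probability, and so
$\widehat h_n<h$.

(c) Suppose that $D(h)\leq-\beta h$ on $(0,h_0]$ with $\beta>0$. Apply
Theorem~\ref{T:expansion}(b) with $\epsilon<\min(\beta,A)$. Then
\eqref{e:expansion} is negative for $h\leq h_0$ with $m\geq L$.
Theorem~\ref{T:expansion}(a) covers $m\leq L$. The last claim follows from part
(a).

(d) Choose $h_0$ so that $D(h)\geq\beta h/2$ on $(0,h_0]$. By (b), there is a root
in $(0,h_0]$ with high probability. Let $\epsilon\leq\min(\beta/4,A)$. By
Theorem~\ref{T:expansion}, with high probability every such root satisfies
$|D(h)-A/m|\leq\epsilon(h+1/m)$. This implies $\beta h/4\leq2A/m$, so
$h\leq Cn^{-1/(d+1)}$. For large $n$ we then have
$|D(h)-\beta h|\leq\epsilon h$, and therefore
$|\beta hm-A|\leq2\epsilon(hm+1)$. Since $\epsilon$ is arbitrary,
$hm=nh^{d+1}\to A/\beta$. \hfill$\square$

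\subsection*{Proof of Theorem~\ref{T:main}}

(a) Combine Lemma~\ref{L:holder} with Corollary~\ref{C:general}(d).

(b) With high probability all roots in $(0,h_0]$ lie in $[h_n^*/2,2h_n^*]$, which
is contained in $[\hn,H]$. By \eqref{e:expansion}, Lemma~\ref{L:holder} and
Theorem~\ref{T:expansion}(c), uniformly on this interval,
\[
\partial_sT_n=b_\kappa|\partial W|h+\frac{dA}m+o_\PP(\omega).
\]
So $T_n$ is strictly increasing there with high probability, and the root is
unique. If $D>0$ on $(0,H]$, the uniform convergence of $T_n$ on $[h_0,H]$
excludes further roots. For constant $\lambda$, $D(h)=\int_W(1/w_h-1)>0$.

(c) Let $h=h_n^*$, so that $hm$ is constant. Since $B(h')\leq Ch'^\alpha$ and
$\alpha>1/2$, part (a) gives $mB(\widehat h_n)^2\to0$. By (a) and \eqref{e:chain},
$m\|Z_{\widehat h_n}-Z_h\|^2\to0$. It remains to find the limit of $m\|Z_h\|^2$.
Write $Z_h=n^{-1}\sum_iX_i$ with
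$X_i=(\sum_{y\in\Phi_i}\kappa_h(\cdot-y)-f_h)/w_h$. Then
\[
m\|Z_h\|^2=\frac1n\sum_ih^d\|X_i\|^2+\frac{h^d}n\sum_{i\neq j}\langle X_i,X_j\rangle .
\]
The points of $\Phi_1$ are distinct and lie in the open set $W$. Hence
$h^d\|X_1\|^2\to\#\Phi_1\int\kappa^2$ almost surely. The convergence also holds in
$L^1$, because $h^d\|X_1\|^2\leq C(1+\#\Phi_1)^2$. By the law of large numbers,
the first term tends to $\int\kappa^2\int_W\lambda$.

In the second term, the summands have mean zero and those belonging to different
unordered pairs are uncorrelated. The variable $\langle X_1,X_2\rangle$ is the
doubly centred version of
\[
\sum_{y\in\Phi_1}\sum_{z\in\Phi_2}\int_W\frac{\kappa_h(x-y)\kappa_h(x-z)}{w_h(x)^2}\,dx .
\]
Centring does not increase the second moment, so two applications of
\eqref{e:moment} give
\[
\E\langle X_1,X_2\rangle^2\leq C\int_W\int_W(\kappa*\kappa)_h(y-z)^2\,dy\,dz\leq Ch^{-d}.
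\]
The second term thus has second moment at most $Ch^d$, which tends to zero.
\hfill$\square$

\end{document}
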